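\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\seq}{\vartriangleright}
\newcommand{\MQ}{\mathcal{MQ}}
\newcommand{\MQo}{\mathcal{MQ}^{\circ}}
\newcommand{\MQST}{\mathcal{MQST}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\ECQ}{\mathrm{ECQ}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\cl}{\models_{\mathrm{cl}}}
\newcommand{\vo}{\vdash^{\circ}}
\newcommand{\cneg}{{\sim}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Interpolation in first-order super-Belnap calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paoli and P\v{r}enosil proved an interpolation theorem for a first-order sequent calculus for Strict-Tolerant Logic ($\mathrm{ST}$), and asked whether the split interpolation theorems for propositional super-Belnap calculi carry over to the first-order level. We answer this question for every calculus obtained by replacing their Identity axiom with a set of finitary structural rules. Such a calculus has interpolation if and only if it derives Identity or is axiomatised by generalised cuts. Interpolants can then be chosen to be split and to respect polarities and function symbols. Interpolation with side premises, the form proved by Paoli and P\v{r}enosil, holds for exactly four non-trivial calculi out of a continuum. We also classify the calculi in which structural rules may not act on discharged assumptions. There, function symbols make a difference.
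\end{abstract}
\maketitle

\section{Introduction}

Strict-Tolerant Logic ($\mathrm{ST}$) \cite{CERR} agrees with classical logic about which sequents are valid, but not about which sequents follow from which. In the propositional case, its consequence relation between sequents is captured by dropping Cut from Gentzen's calculus and adding the inverses of the logical rules \cite{Pynko10}. Paoli and P\v{r}enosil \cite{PP} recently extended this to quantifiers by means of a calculus $\MQST$ whose rules can discharge sequents. Their study of $\MQST$ culminates in an interpolation theorem. If $X_1,X_2\vdash S$, then $X_1\vdash I$ and $I,X_2\vdash S$ for a finite set of sequents $I$ whose relation symbols and free variables are common to $X_1$ and $X_2\cup\{S\}$.

The propositional calculus for $\mathrm{ST}$ belongs to a large family. Dropping Identity as well gives a calculus for Belnap--Dunn logic. Adding finitary structural rules to it gives calculi for all finitary \emph{super-Belnap logics} \cite{Pre17}, of which there is a continuum \cite{Pre23}. P\v{r}enosil \cite{Pre17} found a sufficient condition for these to have \emph{split} interpolation, where the derivation to or from the interpolant needs fewer rules than the original one. The model for such results is Milne's theorem that a classical entailment factors into a strong Kleene entailment followed by one in the Logic of Paradox \cite{Milne16}. Milne also proved this for first-order classical logic without function symbols \cite{Milne17}, and Blomet \cite{Blomet} studied its propositional variants for other three-valued schemes. Whether the results of \cite{Pre17} extend to first-order calculi is the first open problem of \cite{PP}.

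We solve this problem for finitary rules, with necessary and sufficient conditions. A set $R$ of structural rules has two natural first-order calculi. In $\MQ[R]$ its rules simply replace the Identity axiom of $\MQST$. In $\MQo[R]$ they are moreover barred from acting on assumptions that are later discharged. For each we consider three properties: \emph{relational} interpolation, which constrains relation symbols and free variables; \emph{full} interpolation, which also constrains function symbols; and interpolation \emph{with side premises}, as stated above. For non-trivial $R$, up to equivalence, they hold in exactly the following cases.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{4.2cm}|p{4.7cm}}
 & $\MQ[R]$ & $\MQo[R]$\\ \hline
relational & $R$ derives Identity or consists of generalised cuts & $R$ derives Identity or consists of generalised cuts\\ \hline
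full & $R$ derives Identity or consists of generalised cuts & $R$ derives Identity or consists of explosive rules and guarded limited cuts\\ \hline
side premises & $\emptyset$, $\{\Id\}$, $\{\Cut\}$, $\{\Id,\Cut\}$ & $\emptyset$, $\{\Id\}$, $\{\Id,\Cut\}$
\end{tabular}
\end{center}

\noindent In the first two rows, interpolants can always be chosen to be split and to respect polarities. The necessity of the condition in the first row appears to be new even for propositional logics. For $\mathrm{ST}$ itself, the theorem of \cite{PP} is strengthened in four ways (Theorem~\ref{thm:st}). The set $I$ follows from $X_1$ without Identity, its relation symbols occur in $S$ itself, they occur there and in $X_1$ with the same polarity, and its function symbols are shared.

We begin with the calculi and their semantics (\S\ref{sec:prelim}). We then treat $\MQ[R]$ (\S\ref{sec:mq}), $\MQo[R]$ (\S\ref{sec:mqo}), and side premises (\S\ref{sec:side}).

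\section{Super-Belnap Calculi: Their Semantics and Proof Theory}\label{sec:prelim}

\subsection{Models}
Formulas are built with $\land,\lor,\lnot,\top,\bot,\forall,\exists$, without equality, from infinitely many relation and function symbols of each finite arity. Constants count as function symbols, and nullary relation symbols serve as propositional variables. We identify alphabetic variants and write $\varphi\to\psi$ for $\lnot\varphi\lor\psi$.

We use the standard reduction of four-valued semantics to classical semantics. Replace each relation symbol $P$ by two \emph{signed symbols} $P^+,P^-$. A \emph{model} is a classical structure for this doubled signature. A formula $\varphi$ has two negation-free classical translations $\varphi^+,\varphi^-$. Here $(P\bar t)^\pm=P^\pm\bar t$ and $(\lnot\varphi)^\pm=\varphi^\mp$. The translation $+$ commutes with the other logical symbols, while $-$ exchanges $\land$ with $\lor$, $\forall$ with $\exists$, and $\top$ with $\bot$. Each negation-free classical formula has the form $\chi^+$. The signed symbols of $\varphi$ are those of $\varphi^+$. In classical formulas we write $\cneg$ and $\supset$ for negation and implication, and $\cl$ for entailment.

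In a model, under an assignment, $\varphi$ is \emph{true} if $\varphi^+$ holds and \emph{false} if $\varphi^-$ holds. It is a \emph{glut} if it is both and a \emph{gap} if it is neither. We write $X\models\psi$ if $\psi$ is true whenever all of $X$ is. This relation is compact. A model is \emph{gap-free} (\emph{glut-free}) if no atom is ever a gap (glut) in it, and \emph{classical} if it is both. These properties pass from atoms to all formulas.

Let $u,w$ have the same domain and the same functions. We write $u\sqsubseteq w$ if each signed symbol has an extension in $u$ included in its extension in $w$. Formulas true (false) in $u$ are then true (false) in $w$. The \emph{dual} $\partial u$ makes an atom true iff it is not false in $u$, and false iff it is not true in $u$. The same then holds for all formulas. We call $u$ and $w$ \emph{compatible} if $u\sqsubseteq\partial w$, that is, if no formula is true in one and false in the other under the same assignment. This relation underlies the graphs of \cite{Pre23}. The same terminology applies to four-valued \emph{valuations} of propositional variables. The values in $u$ of a tuple of formulas $\bar\theta$ form a valuation $\bar\theta(u)$.

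\subsection{The calculi}
A sequent $\Gamma\seq\Delta$ is a pair of finite multisets of formulas. The calculus $\MQ$ has Weakening, Contraction, the axiom $\seq\top$, and the bidirectional rules
\begin{gather*}
\frac{\Gamma\seq\Delta,\varphi\quad\Gamma\seq\Delta,\psi}{\overline{\Gamma\seq\Delta,\varphi\land\psi}}\qquad
\frac{\Gamma\seq\Delta,\varphi,\psi}{\overline{\Gamma\seq\Delta,\varphi\lor\psi}}\qquad
\frac{\varphi,\Gamma\seq\Delta}{\overline{\Gamma\seq\Delta,\lnot\varphi}}\qquad
\frac{\Gamma\seq\Delta}{\overline{\Gamma\seq\Delta,\bot}}.
\end{gather*}
Its quantifier rules are
\begin{gather*}
\frac{\Gamma\seq\Delta,\varphi(y)}{\Gamma\seq\Delta,\forall x\,\varphi}\,(\forall\mathrm{RI})\qquad
\frac{\Gamma\seq\Delta,\forall x\,\varphi}{\Gamma\seq\Delta,\varphi(t)}\,(\forall\mathrm{RE})\qquad
\frac{\Gamma\seq\Delta,\varphi(t)}{\Gamma\seq\Delta,\exists x\,\varphi}\,(\exists\mathrm{RI})
\end{gather*}
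and $(\exists\mathrm{RE})$. This last rule infers a sequent $S$ from $\Gamma\seq\Delta,\exists x\,\varphi$ and a derivation of $S$, discharging the assumption $\Gamma\seq\Delta,\varphi(y)$ in that derivation. The eigenvariable $y$ is subject to the usual restrictions of natural deduction and can be renamed at will. The calculus also has the mirror images of these rules, obtained by exchanging the two sides, $\land$ with $\lor$, $\forall$ with $\exists$, and $\top$ with $\bot$. Thus $\MQ$ is $\MQST$ without Identity, with Weakening and the truth constants taken as primitive.

A sequent $\Gamma\seq\Delta$ is interderivable with $\seq\lnot\bigwedge\Gamma\lor\bigvee\Delta$, and a finite set of sequents with the conjunction of such formulas. We therefore identify $\varphi$ with $\seq\varphi$ and mostly speak of formulas. A \emph{rule} is a pair $\gamma/\delta$ of propositional formulas. Its instances infer $\gamma(\bar\theta)$ from nothing more than substitution: they have the premise $\gamma(\bar\theta)$ and the conclusion $\delta(\bar\theta)$, for arbitrary formulas $\bar\theta$. By passing to conjunctive normal forms, sets of rules in this sense amount to sets of finitary structural rules in the sense of \cite{Pre17}. Three examples are
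\[
\Id:\ \top\,/\,p\lor\lnot p,\qquad \Cut:\ (p\land\lnot p)\lor s\,/\,s,\qquad \ECQ:\ p\land\lnot p\,/\,\bot .
\]

\begin{definition}
Let $R$ be a set of rules. The calculus $\MQ[R]$, with derivability relation $\vdash_R$, extends $\MQ$ by the instances of $R$. The calculus $\MQo[R]$, with derivability relation $\vo_R$, admits only those derivations in which no premise of a rule from $R$ depends on an assumption discharged further down.
\end{definition}

Both versions deserve attention. The first is the direct analogue of $\MQST$. But it derives $\bot$ from $\exists x(Px\land\lnot Px)$ by $\ECQ$, although this sentence can be true and not false. It is thus unsound for the first-order semantics of Exactly True Logic \cite{PR}, a defect which the second version avoids.

Erasing all quantifiers and terms turns a derivation in either calculus into a propositional one: an application of $(\exists\mathrm{RE})$ becomes a composition of derivations. Hence the two calculi have the same propositional fragment. We say that $R$ \emph{derives} $\gamma/\delta$ if $\gamma\vdash_R\delta$, and that $R$ is \emph{trivial} if $\top\vdash_R\bot$. Two sets are \emph{equivalent} if each derives the rules of the other. Substitution into propositional derivations shows that equivalent sets yield the same $\vdash_R$ and the same $\vo_R$.

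Let $\Gl$ be the disjunction of the sentences $\exists\bar x(P\bar x\land\lnot P\bar x)$, where $P$ ranges over the finitely many relation symbols under consideration. Then $\Gl$ is true iff one of them has a glut, and $\lnot\Gl$ is true iff none has a gap.

\begin{lemma}\label{lem:complete}
For $R=\emptyset$, $\{\Id\}$, $\{\Cut\}$, $\{\Id,\Cut\}$, the relation $\vdash_R$ is the preservation of truth in all, gap-free, glut-free, and classical models, respectively. The same holds for $\vo_R$, except possibly when $R=\{\Cut\}$.
\end{lemma}

\begin{proof}
Soundness is routine. For completeness with $R=\emptyset$, it suffices to show that if $\Phi^+\Rightarrow\Psi^+$ has a cut-free classical proof, then for each multiset $\Sigma$
\[
\{\seq\varphi,\Sigma\mid\varphi\in\Phi\}\ \vdash_\emptyset\ \seq\Psi,\Sigma .
\]
We use induction on the height of the proof. By the negation rules, double negations can be ignored, and each $\varphi$ has right introduction and elimination rules for the outermost symbol of $\varphi^+$. Classical right rules are simulated by introductions and left rules by eliminations, with eigenvariables renamed away from $\Sigma$. Only the left rule for disjunction needs comment. From $\seq\varphi_1,\varphi_2,\Sigma$ and weakenings of the other assumptions, the inductive hypothesis with side formulas $\varphi_2,\Sigma$ gives $\seq\Psi,\varphi_2,\Sigma$. A second use, with side formulas $\Psi,\Sigma$, gives $\seq\Psi,\Psi,\Sigma$, and we contract. (This is the proof by cases argument of \cite{PP}.)

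In the other three cases, compactness gives $X,\lnot\Gl\models\psi$, or $X\models\psi\lor\Gl$, or $X,\lnot\Gl\models\psi\lor\Gl$, respectively. Now $\lnot\Gl$ is provable from $\Id$. The disjuncts of $\Gl$ can be removed by $(\exists\mathrm{RE})$ and $\Cut$. When $\lnot\Gl$ is available, a single $\Cut$ on $\Gl$ does this instead.
\end{proof}

Reading the value $\frac12$ as a glut, we see that $\MQ[\{\Id\}]$ captures local metainferential $\mathrm{ST}$-validity, as $\MQST$ does. Reading it as a gap, we see that $\MQ[\{\Cut\}]$ does the same for Tolerant-Strict Logic, another problem raised in \cite{PP}. From now on we use $\models$ freely inside derivations.

\begin{lemma}\label{lem:sound}
If $R$ is non-trivial, then $\vdash_R$ is sound for classical models. If $R$ does not derive $\Id$, then $\vdash_R$ is sound for glut-free models.
\end{lemma}

\begin{proof}
Suppose that $\gamma/\delta\in R$ fails under a glut-free valuation. Substitute $\top$ for its true variables, $\bot$ for its false ones and $r$ for its gaps, obtaining $\gamma'/\delta'$. When $r$ is a gap, $\gamma'$ is true and $\delta'$ is not. By monotonicity $\top\models\gamma'$ and $\delta'\models r\lor\lnot r$, so $R$ derives $\Id$. If the valuation is classical, then $\delta'\models\bot$ and $R$ is trivial.
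\end{proof}

\subsection{Interpolation properties}

\begin{definition}
Let $\vdash$ be $\vdash_R$ or $\vo_R$. A \emph{relational interpolant} for $\varphi\vdash\psi$ is a formula $\chi$ with $\varphi\vdash\chi\vdash\psi$ whose relation symbols and free variables are common to $\varphi$ and $\psi$. It is
\begin{itemize}
\item \emph{full} if its function symbols are common to $\varphi$ and $\psi$;
\item \emph{Lyndon} if its signed symbols are common to $\varphi$ and $\psi$;
\item \emph{split} if $\chi\vdash_\emptyset\psi$, or if $R$ derives $\Id$ and $\chi\vdash_{\{\Id\}}\psi$.
\end{itemize}
A calculus has \emph{relational (full) interpolation} if relational (full) interpolants always exist. It has \emph{interpolation with side premises} if $\varphi_1,\varphi_2\vdash\psi$ implies $\varphi_1\vdash\chi$ and $\chi,\varphi_2\vdash\psi$ for some $\chi$ whose relation symbols and free variables are common to $\varphi_1$ and $\{\varphi_2,\psi\}$.
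\end{definition}

Since derivations are finite, the last property is the one stated in the introduction for sets of sequents. The truth constants are inessential there. Each formula is equivalent to $\top$, to $\bot$, or to a formula without them, and the first two cases correspond to $I=\emptyset$ and $I=\{\emptyset\seq\emptyset\}$.

The one substantial result that we import is the Craig--Lyndon theorem \cite{Lyndon} for classical logic without equality, in the following form \cite{Motohashi,Wernhard}. \emph{If $\sA\cl\sC$, then $\sA\cl\mathsf{H}\cl\sC$ for some $\mathsf H$ whose function symbols and free variables occur in both $\sA$ and $\sC$, and in which a relation symbol occurs positively (negatively) only if it does so in both $\sA$ and $\sC$.}

\begin{lemma}\label{lem:sep}
Let $\sA,\sC$ be classical formulas of the doubled signature. Suppose that, under each assignment, $\sC$ holds in $w$ whenever $\sA$ holds in some $u\sqsubseteq w$. Then $\sA\cl\chi^+\cl\sC$ for some $\chi$ whose function symbols and free variables occur in both $\sA$ and $\sC$, and whose signed symbols occur positively in both.
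\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of signed symbols occurring positively in $\sA$. Let $\sA'$ result from $\sA$ by replacing each signed symbol $L$ by a new copy $L'$, and put
\[
\mathsf{U}:=\textstyle\bigwedge_{L\in\Lambda}\forall\bar x\,(L'\bar x\supset L\bar x).
\]
Take a structure satisfying $\sA'\land\mathsf U$. Emptying the $L'$ with $L\notin\Lambda$ preserves $\sA'$ and turns the primed part into a model below the unprimed part. Hence $\sA'\land\mathsf U\cl\sC$. A Craig--Lyndon interpolant contains only symbols from $\Lambda$, all of them positively, so its negation normal form is some $\chi^+$. Replacing each $L'$ by $L$ gives $\sA\cl\chi^+$.
\end{proof}

The hypothesis holds in particular if $\sA\cl\sC$ and one of $\sA,\sC$ is negation-free.

\section{Interpolation for $\MQ[R]$}\label{sec:mq}

\subsection{Generalised cuts}
The following is a normal form for rules that cut some formulas and carry the context along. The idea, and the name, come from \cite{Pre17}.

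\begin{definition}
A \emph{generalised cut} $\langle\alpha,\beta\rangle$ is a rule $\alpha\land(\beta\lor s)\,/\,s$, where the variable $s$ occurs in neither $\alpha$ nor $\beta$.
\end{definition}

For example, $\Cut$ is equivalent to $\langle\top,p\land\lnot p\rangle$, and an \emph{explosive} rule $\alpha/\bot$ to $\langle\alpha,\top\rangle$. Disjunctive syllogism, or Limited Cut, is $\langle q,\lnot q\rangle$.

Call $\langle\alpha,\beta\rangle$ \emph{proper} if $\alpha\land\beta$ is true under some valuation. Improper cuts are derivable in $\MQ$. \emph{Each proper cut derives $\ECQ$}: since $\alpha\land\beta$ is true when all variables are gluts, we can substitute $p$ for all its variables and $\bot$ for $s$.

Each rule is equivalent to finitely many rules $\gamma/\delta$ with $\gamma$ in negation normal form and $\delta$ a disjunction of literals. Given such a rule, let $s,r$ be new variables. Form $\gamma_\delta$ from $\gamma$ by replacing each literal $\ell$ which is a disjunct of $\delta$ by $\ell\land s$.

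\begin{lemma}\label{lem:context}
The rule $\gamma_\delta/s$ is equivalent to a generalised cut, and it derives $\gamma/\delta$. Conversely, $\gamma/\delta$ derives $\gamma_\delta/s\lor r\lor\lnot r$. It derives $\gamma_\delta/s$ if $\delta$ has no complementary disjuncts.
\end{lemma}

\begin{proof}
Since $s$ occurs only positively, $\gamma_\delta$ and $\gamma_\delta[s\mapsto\top]\land(\gamma_\delta[s\mapsto\bot]\lor s)$ are true under the same valuations. Moreover $\gamma\models\gamma_\delta[s\mapsto\delta]$. This proves the first sentence. For the rest, substitute for each variable $p$ the formula
\[
\hat p:=\begin{cases}
p&\text{if neither $p$ nor $\lnot p$ is a disjunct of $\delta$,}\\
p\land s&\text{if only $p$ is,}\\
p\lor\lnot s&\text{if only $\lnot p$ is,}\\
(p\land s)\lor(r\land\lnot s)&\text{if both are.}
\end{cases}
\]
If a literal $\ell$ is not a disjunct of $\delta$, then $\ell\models\hat\ell$. If it is, then $\ell\land s\models\hat\ell\models s\lor r\lor\lnot r$, and even $\hat\ell\models s$ outside the last case. Hence $\gamma_\delta\models\hat\gamma$ and $\hat\delta\models s\lor r\lor\lnot r$. Without complementary disjuncts, $\hat\delta\models s$.
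\end{proof}

Our next aim is to remove function symbols from the instances of generalised cuts. Fix a set $R$ of such cuts and a formula $\varphi$. Let $\mathcal B_\varphi$ be the set of sentences
\[
\exists\bar y\,(\alpha(\bar\eta)\land\beta(\bar\eta))
\]
such that $\langle\alpha,\beta\rangle\in R$, the formulas $\bar\eta$ contain no function symbols and have their free variables among $\bar y$, and $\varphi\vdash_R\exists\bar y\,\alpha(\bar\eta)$.

\begin{lemma}\label{lem:normal}
$\varphi\vdash_R\psi$ iff $\varphi\models\psi\lor B_1\lor\dots\lor B_n$ for some $n\geq0$ and $B_i\in\mathcal B_\varphi$.
\end{lemma}

\begin{proof}
If $\bar y$ is not free in $\sigma$, then
\[
\exists\bar y\,\alpha(\bar\eta),\ \ \sigma\lor\exists\bar y\,(\alpha(\bar\eta)\land\beta(\bar\eta))\ \models\ \exists\bar y\,\bigl(\alpha(\bar\eta)\land(\beta(\bar\eta)\lor\sigma)\bigr).
\]
From the right-hand side we obtain $\sigma$ by the cut and $(\exists\mathrm{RE})$. So the $B_i$ can be removed one at a time, which proves the implication from right to left.

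For the converse we need an observation. Given $\theta$, form $\eta$ by deleting all quantifiers and filling each argument place of each occurrence of an atom with its own new variable. \emph{In each model and under each assignment, the new variables can be given values such that $\eta$ is true if $\theta$ is true, and false if $\theta$ is false.} This follows by induction on $\theta$. For $\exists x\,\rho$, give $x$ a value making $\rho$ true if there is one, and any value otherwise. If $\exists x\,\rho$ is false, then $\rho$ is false at the chosen value too. The case of $\forall$ is dual. The connectives pose no problem, as different subformulas receive different variables.

Let $\mathcal K$ be the class of models in which the existential closure of $\varphi$ is true and no member of $\mathcal B_\varphi$ is true. Call a formula \emph{realised} if its existential closure is true throughout $\mathcal K$. By compactness and the implication already proved, each realised sentence is derivable from $\varphi$. We claim:
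\begin{quote}
If a realised formula $\xi$ entails, in the sense of $\models$, the open assumptions of a derivation in $\MQ[R]$, then its conclusion is true in each member of $\mathcal K$ under each assignment making $\xi$ true.
\end{quote}
We argue by induction on height, for all $\xi$ at once, and rename eigenvariables so that they are not free in $\xi$. Rules of $\MQ$ which discharge nothing are then immediate.

Suppose that the last rule is $(\exists\mathrm{RE})$ or its mirror image, and that it discharges $\rho(y)$. By the inductive hypothesis for the major premise, $\exists y\,\rho(y)$ is true in $\mathcal K$ wherever $\xi$ is. So $\xi\land\rho(y)$ is realised. Apply the inductive hypothesis to this formula and the minor premise. Since $y$ is free neither in $\xi$ nor in the conclusion, the claim follows.

Suppose that the last rule infers $\sigma$ from $\alpha(\bar\theta)\land(\beta(\bar\theta)\lor\sigma)$. Form $\bar\eta$ from $\bar\theta$ as above, with disjoint sets of new variables, together called $\bar y$. By the observation and monotonicity,
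\[
\alpha(\bar\theta)\models\exists\bar y\,\alpha(\bar\eta),\qquad
\alpha(\bar\theta)\land\beta(\bar\theta)\models B:=\exists\bar y\,(\alpha(\bar\eta)\land\beta(\bar\eta)).
\]
By the inductive hypothesis the premise is true in $\mathcal K$ wherever $\xi$ is. Thus $\exists\bar y\,\alpha(\bar\eta)$ is realised, hence derivable from $\varphi$, and $B\in\mathcal B_\varphi$. Therefore $\alpha(\bar\theta)\land\beta(\bar\theta)$ is never true in $\mathcal K$, and $\sigma$ is true wherever $\xi$ is.

This proves the claim. Take $\xi:=\varphi$ and apply compactness.
\end{proof}

\subsection{Calculi with Identity}
We start with the promised strengthening of the theorem of \cite{PP}.

\begin{theorem}\label{thm:st}
Let $R$ be $\emptyset$ or $\{\Id\}$, and let $\varphi_1,\varphi_2\vdash_R\psi$. Then there is $\chi$ such that $\varphi_1\vdash_\emptyset\chi$ and $\chi,\varphi_2\vdash_R\psi$, the signed symbols of $\chi$ are common to $\varphi_1$ and $\psi$, and its function symbols and free variables are common to $\varphi_1$ and $\{\varphi_2,\psi\}$.
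\end{theorem}

\begin{proof}
By Lemma~\ref{lem:complete}, we can apply Lemma~\ref{lem:sep} to $\varphi_1^+$ and $(\lnot\Gl\land\varphi_2)^+\supset\psi^+$, omitting $\lnot\Gl$ if $R=\emptyset$. Only the signed symbols of $\psi$ occur positively in the second formula.
\end{proof}

The next lemma is due to Pynko \cite{Pynko00}. We give a short proof in our setting.

\begin{lemma}\label{lem:chain}
A non-trivial set $R$ which derives $\Id$ is equivalent to $\{\Id\}$, to $\{\Id,\ECQ\}$, or to $\{\Id,\Cut\}$.
\end{lemma}

\begin{proof}
A rule whose conclusion has complementary disjuncts follows from $\Id$. By Lemma~\ref{lem:context} we may thus assume that $R$ consists of $\Id$ and proper generalised cuts. If there is at least one such cut, $R$ derives $\ECQ$. Consider $\langle\alpha,\beta\rangle\in R$.

If $\alpha$ is true under no classical valuation, then $\lnot\alpha$ is true under all gap-free ones, and the cut follows from $\Id$ and $\ECQ$. Otherwise take a classical valuation making $\alpha$ true. Substitute $q\lor\lnot q$ for its true variables and $q\land\lnot q$ for its false ones. Then $\alpha$ becomes provable from $\Id$, and $\beta$ becomes a consequence of $q\land\lnot q$. So $R$ derives $\Cut$, and Lemmas \ref{lem:complete} and \ref{lem:sound} make it equivalent to $\{\Id,\Cut\}$.
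\end{proof}

\begin{lemma}\label{lem:id}
If $R$ derives $\Id$, then $\MQ[R]$ and $\MQo[R]$ have full split Lyndon interpolants. If $\varphi\vdash_{\{\Id,\Cut\}}\psi$, the interpolant can be chosen with $\varphi\vdash_{\{\Cut\}}\chi\vdash_{\{\Id\}}\psi$.
\end{lemma}

\begin{proof}
If $\bot$ is derivable from $\varphi$, it serves as an interpolant. This covers trivial $R$, and Theorem~\ref{thm:st} covers $\{\Id\}$.

For $\{\Id,\ECQ\}$, suppose that $\psi$ is derivable from $\varphi$ and $\bot$ is not. By Theorem~\ref{thm:st} it suffices to show $\varphi\vdash_{\{\Id\}}\psi$. In $\MQo[R]$ the derivation cannot use $\ECQ$, since its premise would be derivable from $\varphi$. In $\MQ[R]$ we have $\varphi'\vdash_{\{\ECQ\}}\psi$ for $\varphi':=\varphi\land\lnot\Gl$, with $\Gl$ covering the symbols of the derivation. Regard $\ECQ$ as $\langle p\land\lnot p,\top\rangle$. A member of $\mathcal B_{\varphi'}$ would be derivable from $\varphi'$ and would yield $\bot$. So there is none, and $\varphi'\models\psi$ by Lemma~\ref{lem:normal}.

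For $\{\Id,\Cut\}$, apply Lemma~\ref{lem:sep} to $\varphi^+\land\cneg\Gl^+$ and $(\lnot\Gl)^+\supset\psi^+$. Its hypothesis holds because, whenever $u\sqsubseteq w$ with $u$ glut-free and $w$ gap-free, there is a classical model between them. Lemma~\ref{lem:complete} gives the two derivations.
\end{proof}

The last assertion extends Milne's theorem \cite{Milne17} to function symbols.

\subsection{The classification}

\begin{theorem}\label{thm:main}
The following are equivalent for each set of rules $R$:
\begin{enumerate}
\item the propositional fragment of $\MQ[R]$ has Craig interpolation;
\item $\MQ[R]$ has relational interpolation;
\item each $\varphi\vdash_R\psi$ has a full split Lyndon interpolant;
\item $R$ derives $\Id$ or is equivalent to a set of generalised cuts.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2). Erasing quantifiers and terms shows that (2) implies (1).

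(1) implies (4). Suppose that $R$ does not derive $\Id$, and let $\gamma/\delta\in R$ be as in Lemma~\ref{lem:context}. Then $\gamma_\delta\vdash_R s\lor r\lor\lnot r$ has an interpolant $\chi$ with no variable other than $s$. Let $s$ be false and not true, and let $r$ be a gap. By Lemma~\ref{lem:sound}, $\chi$ is not true under this valuation. By monotonicity, it is not true when $s$ is a gap either. So $\chi\models s$, and $R$ derives $\gamma_\delta/s$. By Lemma~\ref{lem:context}, $R$ is equivalent to the set of all these rules, and thus to a set of generalised cuts.

(4) implies (3). By Lemma~\ref{lem:id} we may assume that $R$ consists of generalised cuts. If $\varphi\vdash_R\psi$, then by Lemma~\ref{lem:normal}
\[
\varphi^+\land\cneg B_1^+\land\dots\land\cneg B_n^+\cl\psi^+\quad\text{for some }B_i\in\mathcal B_\varphi .
\]
The $B_i$ contribute no function symbols, no free variables and no positive occurrences to the left-hand side. So Lemma~\ref{lem:sep} gives a formula $\chi$ meeting all the conditions on vocabulary, with $\varphi\models\chi\lor B_1\lor\dots\lor B_n$ and $\chi\models\psi$. Lemma~\ref{lem:normal} now gives $\varphi\vdash_R\chi$.
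\end{proof}

\section{Interpolation for $\MQo[R]$}\label{sec:mqo}

\subsection{Relational interpolation}
Lemma~\ref{lem:normal} depends on applying cuts to discharged assumptions. In its place we have a Hilbert-style description of $\vo_R$.

\begin{lemma}\label{lem:hilbert}
The set $\{\psi\mid\varphi\vo_R\psi\}$ is the least set $T$ containing $\varphi$ which is closed under $\models$, under the instances of $R$, and under universal generalisation on variables not free in $\varphi$.
\end{lemma}

\begin{proof}
The set has these closure properties. Conversely, consider derivations whose open assumptions lie in $T$ and have no free variables beyond those of $\varphi$, with eigenvariables not free in $\varphi$. We show that their conclusions lie in $T$, by induction on the number of applications of $R$. If there are none, use soundness. The premise of a topmost application is derived in $\MQ$ from open assumptions, so its conclusion $\delta$ lies in $T$. So does the generalisation $\delta'$ of $\delta$ on the variables not free in $\varphi$. Replace the subderivation by a derivation of $\delta$ from $\delta'$.
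\end{proof}

\begin{theorem}\label{thm:rel}
$\MQo[R]$ has relational interpolation iff $R$ derives $\Id$ or is equivalent to a set of generalised cuts. In that case it has split Lyndon interpolants.
\end{theorem}

\begin{proof}
Necessity follows by erasure from Theorem~\ref{thm:main}. By Lemma~\ref{lem:id}, it remains to treat sets of generalised cuts. Fix $\varphi$. Form $\psi^\flat$ from $\psi$ by replacing a positive occurrence of an atom $P\bar t$ by $\bot$ if $P^+$ is not a signed symbol of $\varphi$, and a negative one by $\top$ if $P^-$ is not. Thus $\psi^\flat$ is true in $u$ iff $\psi$ is true after the signed symbols missing from $\varphi$ have been emptied in $u$. It follows that $\flat$ preserves $\models$ and that $\psi^\flat\models\psi$.

The set $\{\psi\mid\varphi\vo_R\psi^\flat\}$ contains $\varphi$ and is closed under $\models$ and generalisation. It is closed under $R$ because
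\[
\bigl(\alpha(\bar\theta)\land(\beta(\bar\theta)\lor\sigma)\bigr)^\flat\models\alpha(\bar\theta)\land(\beta(\bar\theta)\lor\sigma^\flat).
\]
By Lemma~\ref{lem:hilbert}, $\varphi\vo_R\psi$ implies $\varphi\vo_R\psi^\flat$. The interpolant is $\forall\bar z\,\psi^\flat$, where $\bar z$ lists the free variables of $\psi^\flat$ which are not free in $\varphi$.
\end{proof}

\subsection{A counterexample}
This interpolant may retain function symbols of $\psi$. We now show that, for most cuts, this cannot be avoided. The first lemma produces instances of rules from semantic data.

\begin{lemma}\label{lem:realise}
Let $h$ map a class $\mathcal K$ of models to valuations of a finite tuple $\bar p$. Suppose that each fibre of $h$ is defined by a classical sentence, and that $h$ sends compatible models to compatible valuations. Then there are sentences $\bar\theta$, in the vocabulary of the defining sentences, with $h(u)\sqsubseteq\bar\theta(u)$ for all $u\in\mathcal K$.
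\end{lemma}

\begin{proof}
Fix $p$ in $\bar p$. Let $\sA$ define the class of $u\in\mathcal K$ such that $p$ is true in $h(u)$. Let $\sC$ hold in $w$ unless $\partial w\in\mathcal K$ and $p$ is false in $h(\partial w)$. If $u\sqsubseteq w$, then $u$ is compatible with $\partial w$, so Lemma~\ref{lem:sep} gives $\theta$ with $\sA\cl\theta^+\cl\sC$. If $p$ is true in $h(u)$, then $\theta$ is true in $u$. If $p$ is false in $h(u)$, then $\sC$ fails in $\partial u$. So $\theta$ is not true in $\partial u$, which means that it is false in $u$.
\end{proof}

The next proof uses a symmetry that a new function symbol can break. It is in the spirit of Fraenkel's permutation models and of Fine's counterexamples in quantified modal logic \cite{Fine}.

\begin{lemma}\label{lem:counter}
Let $R$ be a set of generalised cuts which does not derive $\Id$, and let $\langle\alpha,\beta\rangle\in R$ with $\alpha\nvdash_R\bot$. Suppose that there are compatible valuations $a,a'$ such that $\alpha\land\beta$ is true under $a$ and $\alpha$ is true under $a'$. Then $\MQo[R]$ has neither full interpolation nor interpolation with side premises.
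\end{lemma}

\begin{proof}
Let $\bar p$ be the variables of $\alpha$ and $\beta$. Take a binary relation symbol $\preceq$, unary relation symbols $P,Q$, and a unary function symbol $j$. Put $E(x):=Px\land\lnot Px\land Qx$. Let $\varphi$ be the conjunction of $\alpha$ and the sentences
\begin{gather*}
\forall xy\,(x\preceq y\lor\lnot\,x\preceq y),\qquad
\forall xyz\,(x\preceq y\land y\preceq z\to x\preceq z),\\
\forall xy\,\exists z\,(x\preceq z\land y\preceq z),\qquad
\exists y\,\forall x\,(y\preceq x\to E(x)\lor E(jx)).
\end{gather*}
Let $F(x)$ be either a new unary atom or the formula $x\preceq fx$, where $f$ is a new function symbol. Put $\varphi_2:=\forall x\,(F(x)\lor\lnot F(x))$ and
\[
\psi:=\forall y\,\exists x\,(y\preceq x\land F(x))\ \to\ \forall y\,\exists x\,(y\preceq x\land F(x)\land Q(jx)).
\]

\emph{Step 1: $\varphi,\varphi_2\vo_R\psi$.} Let $\mathcal K$ be the class of models in which $\varphi\land\varphi_2$ is true. Call $u\in\mathcal K$ \emph{regular} if neither $\preceq$ nor $F$ has a glut in $u$. Then both behave classically, and $\preceq$ is transitive and directed. A property holds \emph{eventually} if it holds of all $x$ above some $y$. Finitely many eventual properties eventually hold together, and they hold of some member of each cofinal set. If $u$ is regular and $F$ is cofinal in $u$, call $u$
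\begin{itemize}
\item \emph{even} if, eventually, $E(x)$ is true whenever $F(x)$ is;
\item \emph{odd} if, eventually, $E(jx)$ is true whenever $F(x)$ is.
\end{itemize}
Let $u,v\in\mathcal K$ be compatible. As $\preceq$ and $F$ have no gaps in either model, both models are regular and they agree on $\preceq$ and $F$. Moreover, $E$ is true of no element in both. By the last conjunct of $\varphi$ and the cofinality of $F$, if $u$ is even, then $v$ is odd and not even. Likewise, if $u$ is odd, then $v$ is even. So the following map preserves compatibility:
\[
h(u):=\begin{cases}a&\text{if $u$ is even or not regular,}\\ a'&\text{if $u$ is odd and not even,}\\ \bar p(u)&\text{otherwise.}\end{cases}
\]
Its fibres are classically definable, and $\alpha$ is true under all its values. Take $\bar\theta$ from Lemma~\ref{lem:realise}. Then $\alpha(\bar\theta)$ is true throughout $\mathcal K$, and $\beta(\bar\theta)$ is true in each $u\in\mathcal K$ which is even or not regular.

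In any other $u\in\mathcal K$, the sentence $\psi$ is true. This is clear if $F$ is not cofinal. If it is, there are cofinally many $x$ in $F$ for which $E(x)$ is not true, and $Q(jx)$ is eventually true for these. Thus $\varphi,\varphi_2\models\alpha(\bar\theta)\land(\beta(\bar\theta)\lor\psi)$, and one application of the cut gives $\psi$.

\emph{Step 2: a set of valuations.} Up to equivalence there are finitely many propositional formulas in $\bar p$. Let $\gamma$ be the conjunction of those derivable from $\alpha$ using $R$. Let $G$ be the set of $\sqsubseteq$-minimal valuations of $\bar p$ making $\gamma$ true. It is non-empty because $\alpha\nvdash_R\bot$. We claim:
\begin{quote}
$(*)$ Let $\langle\alpha',\beta'\rangle\in R$, and let $e$ be a compatibility-preserving map from $G$ to valuations making $\alpha'$ true. Then $\beta'$ is true under no $e(g)$.
\end{quote}
Lemma~\ref{lem:realise} gives formulas $\bar\eta$ in $\bar p$, propositional once vacuous quantifiers are dropped, with $e(g)\sqsubseteq\bar\eta(g)$ for all $g\in G$. By monotonicity, $\gamma\models\alpha'(\bar\eta)$. Suppose that $\beta'$ is true under $e(g)$, and let $\sigma$ be the disjunction of the literals in $\bar p$ which are not true under $g$. By minimality, $g$ is the only valuation making $\gamma$ true but not $\sigma$. So $\gamma\models\beta'(\bar\eta)\lor\sigma$. Hence $\alpha\vdash_R\sigma$ and $\gamma\models\sigma$, contrary to the choice of $\sigma$.

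\emph{Step 3: a family of models.} For a non-zero integer $m$, let $T_m$ be the set of integers $x$ of the same sign as $m$ with $|x|\ge|m|$. For $g\in G$, define a model $u_{g,m}$ on $\mathbb Z$ as follows:
\begin{itemize}
\item $\bar p$ is evaluated by $g$, and $x\preceq y$ classically means $|x|\le|y|$;
\item $P^+=P^-=Q^+=T_m$, and all remaining signed symbols are empty;
\item $jx=-x$, and all other functions are constantly $0$.
\end{itemize}
We show that \emph{if $\varphi\vo_R\chi$, then $\chi$ is true in every $u_{g,m}$ under every assignment}. The set of formulas with this property contains $\varphi$ and is closed under $\models$ and generalisation. By Lemma~\ref{lem:hilbert}, it remains to check closure under $R$.

Let $\alpha'(\bar\zeta)\land(\beta'(\bar\zeta)\lor\sigma)$ have the property, where $\langle\alpha',\beta'\rangle\in R$. Fix $m$ and an assignment. Choose $N\in T_m$ such that $|N|$ exceeds the absolute values assigned to the free variables of $\bar\zeta$. Consider the permutation which sends $x$ to $-x$ if $|x|\ge|N|$ and fixes all other integers. For each $g$, it is an isomorphism from $u_{g,N}$ to $u_{g,-N}$ which fixes the values of those variables. So we can put
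\[
e(g):=\bar\zeta(u_{g,N})=\bar\zeta(u_{g,-N}).
\]
If $g,g'$ are compatible, so are $u_{g,N}$ and $u_{g',-N}$, because $T_N\cap T_{-N}=\emptyset$. Thus $e$ preserves compatibility. By $(*)$, $\beta'(\bar\zeta)$ is true in no $u_{g,N}$. Hence $\sigma$ is true in each $u_{g,N}$, and therefore in each $u_{g,m}\sqsupseteq u_{g,N}$.

\emph{Step 4: there is no interpolant.} Suppose that $\varphi\vo_R\chi$, where $\chi$ has no relation symbols other than $\preceq$ and $Q$. In the case $F(x)=x\preceq fx$, suppose also that $\chi$ does not contain $f$. Take any $g\in G$ and modify $u_{g,1}$ as follows. Make $P$ and $\bar p$ gaps everywhere, and let $F(x)$ classically mean $x\ge0$. In the case $F(x)=x\preceq fx$, this is achieved by putting $fx:=\max(x,0)$.

The new model is glut-free. By Step 3, $\chi$ is true in it, and so is $\varphi_2$. But $\psi$ is not, since $F$ is cofinal and $-x\notin T_1$ for $x\ge0$. By Lemma~\ref{lem:sound}, $\chi,\varphi_2\nvdash_R\psi$.

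With $F$ an atom, this refutes interpolation with side premises. With $F(x)=x\preceq fx$ we have $\varphi\models\varphi_2$, so $\varphi\vo_R\psi$ holds and has no full interpolant.
\end{proof}

The lemma applies to $\{\Cut\}$, with $p$ a glut under $a$ and a gap under $a'$. In particular, $\vo_{\{\Cut\}}$ is strictly weaker than $\vdash_{\{\Cut\}}$, and the exception in Lemma~\ref{lem:complete} is genuine.

\subsection{The classification}

\begin{definition}
A \emph{guarded limited cut} is a rule $\langle\alpha\land q,\lnot q\rangle$, where $q$ does not occur in the \emph{guard} $\alpha$.
\end{definition}

\begin{theorem}\label{thm:full}
$\MQo[R]$ has full interpolation iff $R$ derives $\Id$ or is equivalent to a set of explosive rules and guarded limited cuts. In that case it has full split Lyndon interpolants.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:id} we may assume that $R$ does not derive $\Id$.

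Suppose that full interpolation holds. By Theorem~\ref{thm:rel} we may take $R$ to consist of proper generalised cuts. For each $\langle\alpha,\beta\rangle\in R$, we find a rule of the required kind which is derived by $R$ and derives $\langle\alpha,\beta\rangle$. If $\alpha\vdash_R\bot$, take $\alpha/\bot$.

Otherwise, take the limited cut with guard $\alpha$. Each valuation $a$ is compatible with $\partial a$. So by Lemma~\ref{lem:counter}, if $\alpha\land\beta$ is true under $a$, then $\alpha$ is not true under $\partial a$. In other words, $\alpha\land\beta\models\lnot\alpha$. Substituting $\alpha$ for $q$ in the guarded rule therefore yields $\langle\alpha,\beta\rangle$. In the other direction, put $\theta_p:=(p\land q)\lor\lnot q$ for each variable $p$ of $\alpha$ or $\beta$. If $q$ is true, then the value of $\theta_p$ lies $\sqsubseteq$-above that of $p$. If $q$ is a glut, so is $\theta_p$. Hence $\alpha\land q\models\alpha(\bar\theta)$ and, as the cut is proper, $q\land\lnot q\models\beta(\bar\theta)$. So $\langle\alpha,\beta\rangle$ derives the guarded rule.

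Conversely, let $R$ consist of explosive rules and guarded limited cuts, and let $\varphi\vo_R\psi$. If $\varphi\vo_R\bot$, take $\chi:=\bot$. Otherwise no instance of an explosive rule of $R$ has a premise derivable from $\varphi$. If no instance of a guard is derivable from $\varphi$ either, then $\varphi\models\psi$ by Lemma~\ref{lem:hilbert}, and Theorem~\ref{thm:st} applies.

In the remaining case, the consequences of $\varphi$ are closed under disjunctive syllogism. They therefore include
\[
T:=\{\sigma\mid\varphi\models\lnot\varphi\lor\sigma\},
\]
a set familiar from Exactly True Logic \cite{PR}. This set contains $\varphi$ and is closed under $\models$ and generalisation. It is also closed under disjunctive syllogism. Indeed, let $\theta,\lnot\theta\lor\sigma\in T$, and let $\varphi$ be true and not false in $u$. Then it is true and not false in $\partial u$. So $\theta$ is true in $\partial u$, hence not false in $u$, and $\sigma$ is true in $u$.

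By Lemma~\ref{lem:hilbert}, $T$ is exactly the set of consequences of $\varphi$. Thus $\varphi^+\land\cneg\varphi^-\cl\psi^+$. Lemma~\ref{lem:sep} gives $\chi\in T$ with $\chi\models\psi$ and with the required vocabulary.
\end{proof}

\section{Interpolation with Side Premises}\label{sec:side}

We finally determine how far the theorem of \cite{PP} extends in its original form.

\begin{theorem}\label{thm:side}
Let $R$ be non-trivial. Then $\MQ[R]$ has interpolation with side premises iff $R$ is equivalent to $\emptyset$, $\{\Id\}$, $\{\Cut\}$ or $\{\Id,\Cut\}$. The same holds for $\MQo[R]$ with $\{\Cut\}$ removed from the list. In all these cases, the function symbols of the interpolant can also be required to be common to $\varphi_1$ and $\{\varphi_2,\psi\}$.
\end{theorem}

\begin{proof}
For sufficiency, Theorem~\ref{thm:st} covers $\emptyset$ and $\{\Id\}$. For $\{\Id,\Cut\}$, apply Lemma~\ref{lem:id} to $\varphi_1\vdash_R\varphi_2\to\psi$. In these three cases the two calculi agree by Lemma~\ref{lem:complete}.

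For $\MQ[\{\Cut\}]$, let $\Gl_1$ cover the relation symbols of $\varphi_1$, and $\Gl_2$ those of $\varphi_2$ and $\psi$. Put
\[
\sA:=\varphi_1^+\land\cneg\Gl_1^+,\qquad\sC:=(\varphi_2^+\land\cneg\Gl_2^+)\supset\psi^+ .
\]
Let $u\sqsubseteq w$, where $u$ satisfies $\sA$ and $w$ satisfies the antecedent of $\sC$. Interpret the relation symbols of $\varphi_2$ and $\psi$ as in $w$, the other symbols of $\varphi_1$ as in $u$, and the rest as gaps. This model is glut-free and makes $\varphi_1$ and $\varphi_2$ true. So $\psi$ is true in it, and hence in $w$. Lemmas \ref{lem:sep} and \ref{lem:complete} now give the interpolant.

For necessity, suppose that either calculus has the property and that $R$ is equivalent to neither $\emptyset$ nor $\{\Id\}$. The calculus has relational interpolation. By Theorems \ref{thm:main} and \ref{thm:rel} and Lemma~\ref{lem:chain}, $R$ derives a proper generalised cut, and so it derives $\ECQ$. For $\theta:=(p\lor q)\land\lnot q$ we have
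\[
(p\land\lnot p)\lor q,\ \lnot q\ \models\ \theta\land\lnot\theta .
\]
So these two premises yield $\bot$. Interpolate with $\lnot q$ as the side premise, and erase quantifiers and terms. We obtain $\chi$, with no variable other than $q$, such that $(p\land\lnot p)\lor q\vdash_R\chi$ and $\chi,\lnot q\vdash_R\bot$. By Lemma~\ref{lem:sound}, $\chi$ is not true when $q$ is false and not true. By monotonicity, $\chi\models q$. Hence $R$ derives $\Cut$.

By Lemmas \ref{lem:complete} and \ref{lem:sound}, $R$ is equivalent to $\{\Cut\}$ or to $\{\Id,\Cut\}$. For $\MQo[R]$, Lemma~\ref{lem:counter} excludes the first possibility.
\end{proof}

\section{Conclusions and Open Problems}

For finitary structural rules, passing from a propositional super-Belnap calculus to $\MQ[R]$ loses nothing. Whenever the former has interpolation, the latter has split interpolants which respect polarities and function symbols. The discharge of sequents, introduced in \cite{PP} for the sake of completeness, is what makes this possible. If structural rules cannot act on discharged assumptions, Theorem~\ref{thm:full} says exactly when function symbols can still be controlled.

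We leave the following questions open.
\begin{itemize}
\item The calculi of \cite{Pre17} may have rules with infinitely many premises. Our arguments use compactness and do not cover them. Which of their first-order versions have interpolation?
\item Does the classification survive the addition of equality, whether classical or four-valued?
\item The interpolants constructed for generalised cuts in Theorem~\ref{thm:rel} have linear size. How large must full interpolants be, in terms of a given derivation?
\end{itemize}

\end{document}
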